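\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\pl}{pl}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\mm}{\mathfrak m}

\begin{document}
\title{On the optimal error exponent of one-bit quantization of bandlimited signals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A bandlimited function of amplitude at most $\mu<1$ can be approximated, with an error exponentially small in $\lambda$, by low-pass filtering a sequence of signs placed on the grid $\Z/\lambda$. Krahmer and Ward showed that the exponent is at most the binary entropy of $(1+\mu)/2$. The best published construction reaches about a tenth of this value. We prove that the entropy bound is sharp for reconstruction on intervals whose length is a large power of $\lambda$, or even quasi-polynomial in $\lambda$. The grid is exactly uniform, the alphabet is exactly $\{\pm1\}$, the decoder is a fixed filter, and the result holds for every signal. On the whole line we obtain the optimal accuracy outside a set of times of superpolynomially small density. Whether this set can be removed remains open.
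\end{abstract}
\maketitle

\section{Introduction}

Analog-to-digital conversion has two stages. A signal is read at a discrete set of times, and the readings are replaced by letters of a finite alphabet. Coarse quantization uses as few as two letters and compensates by sampling densely. The basic question about it is how much accuracy each additional sample buys.

The standard model is the following. Let $\mathcal C_\mu$ be the class of real functions with spectrum in $[-\pi,\pi]$ and $\|f\|_\infty\le\mu$, where $0<\mu<1$. Fix a real kernel $\varphi$ whose Fourier transform $\int\varphi(t)e^{-it\xi}dt$ equals $1$ on $[-\pi,\pi]$ and vanishes outside $[-\lambda_0\pi,\lambda_0\pi]$. We assume $|\varphi(t)|+|\varphi'(t)|\le Ce^{-|t|^\alpha}$ for some $\alpha>0$. The usual cutoffs built from $e^{-1/\xi}$ give such kernels for every $\lambda_0>1$. For $q\in\{\pm1\}^{\Z}$ put
\[
f_q(t)=\frac1\lambda\sum_j q_j\,\varphi\Big(t-\frac j\lambda\Big),\qquad
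E(\lambda,\mu,R)=\sup_{f\in\mathcal C_\mu}\ \inf_q\ \|f-f_q\|_{L^\infty[-R,R]} .
\]

Daubechies and DeVore \cite{DD} obtained superpolynomial error decay with $\Sigma\Delta$ schemes of growing order. G\"unt\"urk \cite{G} obtained exponential decay. Deift, G\"unt\"urk and Krahmer \cite{DGK} improved this to about $2^{-0.102\lambda}$ for small amplitudes and $\lambda_0$ near $1$. To our knowledge this is still the best published rate for a fixed filter. In the other direction, Krahmer and Ward \cite{KW} showed that the error on the whole line cannot decay with an exponent larger than $h(\mu)$, where
\[
h(\mu)=-\tfrac{1+\mu}2\log\tfrac{1+\mu}2-\tfrac{1-\mu}2\log\tfrac{1-\mu}2
\]
is the entropy of a sign with mean $\mu$. They pointed out the large gap between the two bounds.

Other work changes the decoder or the sampling set. Chou and G\"unt\"urk \cite{CG} come close to the entropy limit for Gaussian frames, using a dual frame designed for the quantizer. Joy, Krahmer, Lupoli and Ramakrishnan \cite{JKLR} reconstruct a bandlimited function on $[-R,R]$ from $m$ quantized random samples, with an error of order $Rm^{-7/16}$. They name the comparison with lower bounds as a problem for future work. We keep their local point of view, and answer the question of optimality in the classical model, where neither the sampling set nor the decoder helps the quantizer.

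We prove the following in Theorems \ref{upper} and \ref{lower}. For every $A$, if $\lambda^{3/\alpha}\le R\le\exp(\log^A\lambda)$, then
\begin{equation}\label{main}
\frac{h(\mu)}{\lambda_0}\le\liminf_{\lambda\to\infty}\frac{-\log E(\lambda,\mu,R)}\lambda\le\limsup_{\lambda\to\infty}\frac{-\log E(\lambda,\mu,R)}\lambda\le h(\mu).
\end{equation}
Since $\lambda_0$ can be taken arbitrarily close to $1$, the optimal exponent on such intervals is exactly $h(\mu)$. The first inequality is the new one, and it also holds for all smaller $R$.

Two cases illustrate the result. For $\mu=0.05$ the optimal error is about $2^{-0.998\lambda}$, in place of $2^{-0.102\lambda}$. Thus at small amplitude a one-bit converter with a plain low-pass decoder is essentially as efficient, per bit, as binary expansion of Nyquist samples. For $\mu=1/2$ the optimal error is about $2^{-0.811\lambda}$.

The result has two limitations. It is an existence statement and gives no fast algorithm. It also does not cover $R=\infty$; on the whole line we prove only Corollary \ref{line}.

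Several ideas come from elsewhere. Section \ref{s:count} follows the strategy of Hochman \cite{H} and Shmerkin \cite{S} for self-similar measures, here in unbounded dimension. It uses a polynomial of Borwein, Erd\'elyi and K\'os \cite{BEK}, a count of Wronskian zeros modelled on Guruswami and Kopparty \cite{GK}, and a theorem of Karp and Purbhoo \cite{KP}. Section \ref{s:int} belongs to the study of sequences close to integers that goes back to Pisot and Erd\H os \cite{Sa}. Its role resembles that of minimum distance in the threshold theorem of Tillich and Z\'emor \cite{TZ}.

Section \ref{s:pre} collects notation and quoted results, and Section \ref{s:pipe} describes the method. Sections \ref{s:count}--\ref{s:smooth} prove a smoothness property of filtered random signs. The main theorems are proved at the end of Section \ref{s:err}. Section \ref{s:end} contains concluding remarks, and two routine proofs are in the appendix.

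\section{Preliminaries and Notations}\label{s:pre}

\begin{itemize}
\item A sequence $(x_j)$ is identified with $\sum x_jz^j$, so products are convolutions. We write $\Delta=1-z$. The product with an indicator, as in $x\one_{<c}$, is pointwise.
\item $\|\cdot\|$ is the Euclidean norm, and $\|x\|_N^2=x^TN^{-1}x$ for positive definite $N$.
\item Logarithms are natural. $H$ is Shannon entropy and $\mathcal H$ is differential entropy.
\item We fix $0<r<h(\mu)$, so that $r<\log2<\pi^2/12$. Constants $C,c>0$ may depend on the fixed parameters and change from line to line. The symbol $\pl$ denotes a quantity bounded by a fixed power of $\log m$.
\end{itemize}

\subsection{The limiting noise-shaping filter}
Let
\[
\Theta(z)=\exp\Big(-r\frac{1+z}{1-z}\Big),\qquad\Phi=1/\Theta,\qquad\Psi=\Delta\Theta .
\]
The function $\Theta$ is inner, so convolution with it is an isometry of $\ell^2$. Let $T_k$ be its lower triangular $k\times k$ Toeplitz matrix. Then $\det T_k=e^{-rk}$.

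\begin{lemma}\label{basic}
With $C$ depending only on $r$,
\[
\sum_{l\ge n}\Theta_l^2\le Cn^{-1/2},\qquad\sum_{l\ge n}\Psi_l^2\le Cn^{-3/2},\qquad\sum_{l\ge n}|\Psi_l|\le Cn^{-1/4},
\]
and $\tr(I-T_kT_k^T)\le C\sqrt k$, $\|T_k^{-1}\|\le e^{C\sqrt k}$. Moreover $\Phi_s=\Theta_{-s}+G(s)$ for $s\in\Z$, where $G$ is a real entire function with $|G(s)|\le e^{C\sqrt{1+|s|}}$.
\end{lemma}
The proof is in the appendix.

\subsection{Random blocks of signs}
Let $b$ be a large prime and cut $\Z$ into \emph{blocks} $[bk,b(k+1))$. The middle position of each block is \emph{reserved}, and the others are \emph{free}. Draw a word $B$ of signs on the free positions of a block as follows. Choose the number of plus signs to be $j_b$ or $j_b+1$ with equal probability, and then choose the word uniformly. Here $j_b$ is the least integer for which $\E\sum_jB_j\ge\mu b$. Put $B=0$ at the reserved position. Let $C_0$ be the covariance of $\pi B$, and define
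\[
\hat\nu(\xi)=\E e^{i\pi\xi\cdot(B-\E B)},\qquad\phi=(1-2^{-b})|\hat\nu|^2+2^{-b},\qquad w=-\log\phi .
\]
The function $w$ is smooth and $1$-periodic, and depends only on the free coordinates. On $[-\frac34,\frac34]^{b-1}$ it is comparable to the squared norm. By concavity,
\begin{equation}\label{slack}
w\le-(1-2^{-b})\log|\hat\nu|^2 .
\end{equation}
The function $\phi$ is the characteristic function of a random vector $d\in2\pi\{0,\pm1\}^b$. Write its largest atom as $e^{-h_2b}$. By Stirling's formula, $h_2\to h(\mu)$ as $b\to\infty$. We fix $b$ so large that
\begin{equation}\label{bchoice}
h_2>r,\qquad\sum_{l\ge b}|\Psi_l|\le\Psi_0/2 .
\end{equation}
On several blocks, $\phi$ is the product, $w$ is the sum, and $d$ has independent blocks. Young's inequality and \eqref{bchoice} give the following, for $\eta\in\ell^2$ and $\mathcal U$ the set of reserved positions in $[0,m)$:
\begin{equation}\label{young}
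\|\eta\one_{\mathcal U}\|\le C\|\eta\one_{\mathcal U^c}\|+C\|(\Psi\eta)\one_{\mathcal U}\| .
\end{equation}

\subsection{Quoted results}

\begin{prop}[\cite{G}; see also \cite{DGK}]\label{sd}
For every $k$ there is a causal one-bit $\Sigma\Delta$ scheme that maps each input with $|y_j|\le\frac12$ to signs $q_j$ with $q-y=\Delta^ku$ and $|u_j|\le(Ck)^k$.
\end{prop}

Let $p_1,\dots,p_k$ be linearly independent polynomials. For a set $S$ of $k$ nonnegative integers, let $D_S(z_0)$ be the minor with columns $S$ of their matrix of Taylor coefficients at $z_0$. Put $e(S)=\sum_{s\in S}s-\binom k2$. The Wronskian $\Wr=D_{\{0,\dots,k-1\}}$ satisfies
\[
\Wr(z_0+u)=\sum_SV_SD_S(z_0)u^{e(S)},
\]
where $V_S=\det\big(\binom sl\big)_{s\in S,\,l<k}$ is a positive integer.

\begin{theorem}[{Karp and Purbhoo \cite[Theorem 1.3]{KP}}]\label{kp}
Suppose $\Wr(z_0+u)=a\prod_{i=1}^n(u+z_i)$ with $z_i\in\mathbb C$. Then $V_SD_S(z_0)/a$ is an eigenvalue of
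$\sum_{|X|=e(S)}\pi_{X,S}\prod_{i\notin X}z_i$
in a representation of the symmetric group $\mathfrak S_n$. Here $X\subset\{1,\dots,n\}$, and $\pi_{X,S}$ is the central idempotent of $\mathfrak S_X$ attached to the partition corresponding to $S$.
\end{theorem}
The $\pi_{X,S}$ act as orthogonal projections. Hence, if $\Wr(z)=a\prod(z-\zeta_i)$, then
\begin{equation}\label{kpineq}
|D_S(z_0)|\,y^{e(S)}\le|a|\prod_i(y+|z_0-\zeta_i|)\qquad(y>0).
\end{equation}

Finally we use Euler's series
\[
\theta(z)=\prod_{l\ge1}(1-z^l)=\sum_{k\ge1}\chi(k)z^{n_k},\qquad n_k=\frac{k^2-1}{24},
\]
where $\chi$ is the primitive character modulo $12$. Dedekind's eta function is a cusp form of weight $\frac12$, so $|\theta|\le Cn^{1/4}$ on $|z|=e^{-1/n}$. Its transformation law gives $|\theta(e^{-s})|\le C|s|^{-1/2}\exp(-\frac{\pi^2}6\Re\frac1s)$ when $\Re\frac1s\ge1$. For $\Re s=1/n$ and $|\Im s|\le\pi$ we have $\log|\Phi(e^{-s})|=2r\Re\frac1s+O(1)$ and $|s|^{-2}=n\Re\frac1s$. Since $2r<\pi^2/6$, it follows that
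\begin{equation}\label{cusp}
|\theta|+|\theta\Phi|\le Cn^{1/4}\quad\text{on }|z|=e^{-1/n}.
\end{equation}

\section{The Quantization Pipeline}\label{s:pipe}

We look for signs whose error sequence has size $e^{-r\lambda}$ on a band of relative width $1/\lambda$. On time scales much shorter than $\lambda$, the filter that expresses this requirement looks like $\Theta$. The proof has three components.

\subsection{Counting frequencies}
Random signs resemble a continuous input unless there are many sequences $\xi$ that are almost annihilated by $\Theta$ and stay close to integers. Section \ref{s:count} shows that their weighted number is subexponential. This is where the condition $r<h(\mu)$ is used.

\subsection{Removing the exceptional frequencies}
A subexponential bound does not give exact signs. Section \ref{s:int} shows that each nontrivial $\xi$ is far from the integers, and improves the count to a quasi-polynomial one. Section \ref{s:smooth} concludes that filtered random signs have an almost translation invariant law.

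\subsection{Bounding the reconstruction error}
Section \ref{s:err} starts from a random real solution and slides a window along it. Inside the window the solution consists of signs. Moving the window changes the law of the accumulated error by a negligible amount in total variation. So almost every accumulated error can also be reached using signs only, whatever the signal is.

\section{Counting frequencies at the exponential scale}\label{s:count}

Fix $\sigma>0$ and $\vartheta\in(0,1)$. All lengths in this section are multiples of $b$. For a positive definite $k\times k$ matrix $N$, put $\vol N=-\frac12\log\det N$ and
\begin{equation}\label{Z}
Z(N,y)=e^{\vol N}\,\E e^{-\|d-y\|_N^2/2\sigma^2}
=\Big(\frac{\sigma^2}{2\pi}\Big)^{k/2}\int\phi(\xi)e^{-i\xi\cdot y-\sigma^2\xi^TN\xi/2}\,d\xi .
\end{equation}
Then $Z(N,y)\le Z(N):=Z(N,0)$, and $Z(N)$ decreases in $N$. Define
\[
\mathcal N_k(\gamma)=\{N:T_kT_k^T\le N\le\gamma I\},\qquad\Lambda(N)=\log Z(N)-\vartheta\vol N,\qquad\Lambda_k(\gamma)=\max_{\mathcal N_k(\gamma)}\Lambda .
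\]
Split the coordinates into two consecutive intervals. The leading block $N'$ and its Schur complement $N''$ belong to the corresponding classes. With $U=N_{21}N'^{-1}$,
\begin{equation}\label{split}
Z(N)=Z(N')\,\E Z(N'',UX),
\end{equation}
where $X$ has the law of $d$ reweighted by $e^{-\|d\|_{N'}^2/2\sigma^2}$. So $\Lambda_k(\gamma)$ is subadditive, and $\Lambda_k(\gamma)/k$ tends to its infimum $P(\gamma)$. As an infimum of nondecreasing right-continuous functions, $P(\gamma)$ is right-continuous. Put $P=P(1)$. We will show that $P\le0$.

\subsection{Preparation for the counting inequality}

\begin{lemma}\label{flat}
Suppose $P>0$. For every $c_0>0$ there are $c'>0$ and an integer $m$ such that the following holds for all large multiples $L$ of $m$. Let $N\in\mathcal N_L(1)$ satisfy $\Lambda(N)\ge(P-c')L$. Let $x$ be a random vector with $\|x\|\le L^{2/5}$ that gives mass at most $e^{-c_0L}$ to each $\|\cdot\|_N$-ball of radius $\sqrt L$. Then $\E Z(N,y+x)\le e^{-c'L}Z(N)$ for all $y$.
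\end{lemma}

\begin{proof}
Choose, in this order, a small $\eta>0$, a number $\gamma\in(1,2)$ with $P(\gamma)<P+\eta$, a large $m$ with $\Lambda_m(\gamma)\le(P+\eta)m$, and a large $k$. Let $x_1,\dots,x_k$ be independent, each distributed as the difference of two independent copies of $x$. They satisfy the same bound on balls. By \eqref{Z} and Jensen's inequality,
\[
\big(\E Z(N,y+x)/Z(N)\big)^{2k}\le\bar Z/Z(N),\qquad\bar Z:=\E Z(N,x_1+\dots+x_k).
\]
It suffices to show that $\bar Z/Z(N)$ is exponentially small. Since $Z(N)\ge e^{PL/2}$, we may assume $\bar Z\ge1$.

Let $N=\Gamma\Gamma^T$ be the Cholesky factorization. Cut $[0,L)$ into segments of length $m$, and put $N_j=\Gamma_{jj}\Gamma_{jj}^T\in\mathcal N_m(1)$. Let $\epsilon=\sigma/\sqrt{2k}$ and $Y_i=x_i/\epsilon+\Gamma W_i$, with independent standard Gaussian vectors $W_i$.

\emph{One copy.} Drop the index $i$. On segment $j$ write $Y_j=M_j+\Gamma_{jj}W_j$. We define a filtration recursively. Given $\mathcal F_{j-1}$, let $\mathcal A_j=\{\|M_j\|^2\le\eta^2m\}$, let $\bar M_j$ be the conditional mean of $M_j$ on $\mathcal A_j$, and let
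\[
\Sigma_j=\E\big[(M_j-\bar M_j)(M_j-\bar M_j)^T\one_{\mathcal A_j}\,\big|\,\mathcal F_{j-1}\big].
\]
Call $j$ \emph{good} if $\mathcal A_j$ holds and $\|M_j-\bar M_j\|^2_{N_j+\Sigma_j}\le\eta m$. Obtain $\mathcal F_j$ by adjoining $Y_j$ and the indicators of these two events.

Put $\kappa=(\gamma-1)/m$ and $g_j=\frac12\log\det(I+\kappa N_j^{-1}\Sigma_j)$. All but $C\sqrt m$ eigenvalues of $N_j$ exceed $\frac12$. So the eigenvalues of $N_j^{-1}\Sigma_j$, apart from the $C\sqrt m$ largest, have sum at most $2\eta^2m$. Therefore
\[
\P(\mathcal A_j,\ j\text{ not good}\mid\mathcal F_{j-1})\le3\eta,\qquad
\tfrac12\log\det(I+N_j^{-1}\Sigma_j)\le g_j+\eta m .
\]
We claim that, with $c_2>0$ independent of $k$,
\begin{equation}\label{ld}
\P\Big(\sum_jg_j\le c_0L/4\Big)\le e^{-c_2L}.
\end{equation}
The block off-diagonal part of $\Gamma$ has norm at most $2$. Its squared Hilbert--Schmidt norm is $\tr N-\sum\tr N_j\le CL/\sqrt m$. By Gaussian concentration and Azuma's inequality, the following hold outside an exponentially unlikely event: $\|W\|^2\le2L$, $\|M\|^2\le\eta^3L$, and at most $5\eta L/m$ segments are not good.

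Predict $Y_j$ by the Gaussian law $N(\bar M_j,N_j+\Sigma_j)$ on good segments and by $N(0,I)$ on the others. Averaging over the $3^{L/m}$ sequences of indicators gives a probability density $\tilde p$ on $\R^L$. Let $p(\cdot\mid x_i)$ be the conditional density of $Y$. On a good segment, the logarithm of the ratio of the true density to the predicted one is at most
\[
g_j+\eta m+\tfrac12\big((\|W_j\|+\sqrt{\eta m})^2-\|W_j\|^2\big).
\]
On any other segment it is at most $rm+\frac12((\|W_j\|+\|M_j\|)^2-\|W_j\|^2)$. So, off the unlikely event,
\[
\log\big(p(Y\mid x_i)/\tilde p(Y)\big)\le\s\!um_jg_j+C\sqrt\eta\,L .
\]
On the other hand, the hypothesis on balls gives
\[
\P\big(p(Y\mid x_i)\le e^{c_0L/2}\tilde p(Y),\ \|W\|^2\le2L\big)
\le e^{c_0L/2}\int\tilde p(y)\,\P\big(\|y-x_i/\epsilon\|_N^2\le2L\big)\,dy\le e^{-c_0L/2}.
\]
This proves \eqref{ld}.

\emph{All copies.} Integrating out the $W_i$ shows that
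\[
\bar Z=2^{L/2}e^{\vol N}\,\E\exp\Big(-\sigma^{-2}\Big\|d-\epsilon\sum_iY_i\Big\|_N^2\Big).
\]
By the Cholesky factorization this equals $\E\prod_j\Xi_j$, where $\Xi_j$ depends on segments up to $j$. Condition on the earlier blocks of $d$ and on $\mathcal F_{j-1}$ for every copy. Fourier inversion gives
\[
\E[\Xi_j\mid\text{past}]\le\Big(\frac{\sigma^2}{2\pi}\Big)^{m/2}\int\phi(\xi)e^{-\sigma^2\xi^TN_j\xi/2}\prod_i\big|\E[e^{i\epsilon\xi\cdot M_{i,j}}\mid\text{past}]\big|\,d\xi .
\]
For $\epsilon\|\xi\|\sqrt m\le\frac1{10}$, the $i$th factor is at most $\exp(-\epsilon^2\xi^T\Sigma_{i,j}\xi/4)$. The remaining $\xi$ contribute an amount that tends to $0$ uniformly as $k\to\infty$. Let $\bar\Sigma_j$ be the average of the $\Sigma_{i,j}$. Then $N_j+\kappa\bar\Sigma_j\in\mathcal N_m(\gamma)$, and concavity of $\log\det$ gives
\[
\E[\Xi_j\mid\text{past}]\le Z(N_j+\kappa\bar\Sigma_j)+o_k(1)\le\exp\Big((P+2\eta)m+\vartheta\vol N_j-\frac\vartheta k\sum_ig_{i,j}\Big).
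\]
Let $\mathbb Q$ be the law with density $\prod_j\Xi_j/\bar Z$. The product of the ratios $\Xi_j/\E[\Xi_j\mid\text{past}]$ has mean one. So Jensen's inequality gives $\log\bar Z\le\E_{\mathbb Q}\sum_j\log\E[\Xi_j\mid\text{past}]$.

The density of $\mathbb Q$ is at most $e^{2L}$, so the relative entropies of the $k$ copies under $\mathbb Q$ have sum at most $2L$. For large $k$, \eqref{ld} therefore implies that the average over $i$ of $\mathbb Q(\sum_jg_{i,j}\le c_0L/4)$ is at most $\frac12$. Hence
\[
\log\bar Z\le(P+2\eta)L+\vartheta\vol N-\vartheta c_0L/8\le\log Z(N)+(c'+2\eta-\vartheta c_0/8)L .
\]
This suffices when $\eta$ and $c'$ are small.
\end{proof}

\begin{lemma}\label{sep}
For $\rho,\delta>0$ there is an integer $K$ such that the following holds for all large $n$. Let $L=Kn$, and let $N\in\mathcal N_L(1)$ have $\vol N\ge\rho L$. Then one of the $K$ windows $[in,(i+1)n)$ supports fewer than $e^{\delta n}$ vectors $\mathsf d$ with entries in $\{0,\pm1,\pm2\}$ and $\|\mathsf d\|_N\le L$.
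\end{lemma}

\begin{proof}
Call such vectors \emph{patterns}, and suppose every window has $e^{\delta n}$ of them. We will choose a small $\epsilon_1$, then a small $\tau$, then a large $K$, with $1/\tau$ and $K\tau$ integers.

\emph{Step 1: polynomials almost orthogonal to the patterns.} By Lemma \ref{basic}, the eigenvalues of $N$ are at least $e^{-C\sqrt L}$, and $\tr(I-N)\le C\sqrt L$. So at least $c_3\sqrt L$ of them are below $e^{-8c_3\sqrt L}$, where $c_3=c_3(\rho)>0$. For $\xi$ in the span of their eigenvectors, $u=T_L^T\xi$ satisfies $\|u\|\le e^{-4c_3\sqrt L}\|\xi\|$, and
\[
\xi_t=(\Theta u)_t+\sum_lG(l-t)u_l .
\]
A Taylor polynomial $p$ of the last sum, of degree $C\sqrt L$, satisfies $\|\xi-p\|\le2\|u\|$ on $[0,L)\cap\Z$. Also $|\langle\xi,\mathsf d\rangle|\le(\xi^TN\xi)^{1/2}\|\mathsf d\|_N$. We obtain a space of polynomials of dimension at least $c_3\sqrt L$ on which
$|\langle p,\mathsf d\rangle|\le e^{-3c_3\sqrt L}\max_{[0,L]}|p|$ for all patterns.

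Cut $[0,L]$ into $1/\tau$ equal intervals. By taking traces, there are an interval $J$ and a subspace of dimension at least $c_3\tau\sqrt L/2$ on which $\int_Jp^2\ge\frac\tau2\int_0^Lp^2$. Use the coordinate $z$ in which $J=[-\frac12,\frac12]$. Let $\|p\|_*$ be the $\ell^2$ norm of the Taylor coefficients at $z=0$. The Nikolskii and Bernstein--Walsh inequalities give $|p|\le L^Ce^{C\tau^{1/4}\sqrt L}\|p\|_*$ on $|z|\le\tau^{-1/2}$, and $\max_{[0,L]}|p|\le L^C\|p\|_*$. Truncating at degree $D=\lceil8c_3\sqrt L/\log(1/\tau)\rceil$ therefore changes $p$ by at most $e^{-3c_3\sqrt L}\|p\|_*$.

Put $k=2\lceil7\sqrt n\rceil$. For large $K$ we thus have a $k$-dimensional space $\mathcal P$ of polynomials of degree at most $D$ with
\begin{equation}\label{orth}
|\langle p,\mathsf d\rangle|\le e^{-2c_3\sqrt L}\|p\|_*\qquad(p\in\mathcal P,\ \mathsf d\text{ a pattern in }J).
\end{equation}

\emph{Step 2: a window with few zeros of the Wronskian.} Take an orthonormal basis of $\mathcal P$. Its Wronskian $a\prod(z-\zeta_i)$ has degree at most $kD$. Some minor $D_S(0)$ has modulus at least $2^{-D-1}$, so \eqref{kpineq} gives $|a|\prod(1+|\zeta_i|)\ge2^{-D-1}$.

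The windows have length $\ell=1/(K\tau)$ in the coordinate $z$. Put $y=\ell^{3/4}$. For every $\zeta$,
\[
\int_J\log\frac{1+|\zeta|}{|z-\zeta|}\,dz\le C,\qquad\int_J\log\Big(1+\frac y{|z-\zeta|}\Big)dz\le Cy\log\frac1y,
\]
and both integrands are nonnegative. Also $kDy\log(1/y)\le C_\tau nK^{-1/4}\log K$. By Markov's inequality and \eqref{kpineq}, some $z_0\in J$ satisfies
\begin{equation}\label{wr}
|\Wr(z_0)|\ge e^{-CkD},\qquad|D_S(z_0)|\,y^{e(S)}\le e^n|\Wr(z_0)|\quad\text{for all }S,
\end{equation}
with $C$ absolute.

In the variable $u=(z-z_0)/\ell$, the space $\mathcal P$ has a basis $q_l=u^l+\sum_{j\ge k}c_{lj}u^j$, $l<k$. The minors of $(c_{lj})$ are the numbers $\pm\ell^{e(S)}D_S(z_0)/\Wr(z_0)$. Let $s=\lceil\epsilon_1k\rceil$, and keep only the rows $l<k/2$. Each $s\times s$ minor then has $e(S)\ge sk/2$, so it is at most $e^n\ell^{sk/8}$. There are at most $2^{D+k}\le e^n$ such minors. So the $s$th singular value of these rows is at most $(e^{2/\epsilon_1}\ell^{1/8})^k$.

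\emph{Step 3: moments of the patterns.} In the window containing $z_0$ we have $|u|\le1$. Attach to each pattern there the vector $(\langle u^l,\mathsf d\rangle)_{l<k/2}$. Suppose two patterns first differ at $t_0$. Take an odd $\kappa\in[3\sqrt n,3\sqrt n+2]$ and set, as in \cite{BEK},
\[
p_0(t)=\Big(\frac{\sin\kappa\beta}{\kappa\sin\beta}\Big)^4,\qquad\sin^2\beta=\frac{t-t_0}n .
\]
This is a polynomial of degree less than $k/2$, bounded by $1$ on $[t_0,t_0+n]$. It satisfies $p_0(t_0)=1$ and $|p_0(t_0+j)|\le1/(81j^2)$ for $1\le j\le n$. So its pairing with the difference of the two patterns has modulus at least $\frac12$. Hence the moment vectors are $e^{-C_2k}$-separated, with $C_2$ absolute. Their norms are at most $2n\sqrt k$.

If all of them were within $e^{-C_2k}/4$ of a subspace of dimension $4s$, there would be at most $e^{8C_2sk}$ of them. This is less than $e^{\delta n}$ for small $\epsilon_1$. So we can select $4s$ of them, each at distance at least $e^{-C_2k}/4$ from the span of the previous ones. The resulting matrix has $2s$ singular values exceeding $e^{-3C_2k}$.

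Combine this with Step 2, taking $K$ large. There is an $s$-dimensional space of vectors $v\in\R^{k/2}$ for which $q=\sum v_lq_l$ satisfies $\max_{\mathsf d}|\langle q,\mathsf d\rangle|\ge e^{-5C_2k}\|v\|$. By \eqref{orth}, $\|v\|\le e^{-c_3\sqrt L}\|q\|_*$ on this space.

The map from $\mathcal P$ to the first $k$ coefficients in $u$ has norm at most $2$. Its determinant therefore satisfies $\ell^{k(k-1)/2}|\Wr(z_0)|\le2^ke^{-sc_3\sqrt L}$. With \eqref{wr} this gives
\[
\epsilon_1c_3\sqrt L\le CD+k\log(1/\ell)+1 .
\]
This is false when $\tau$ is small and $K$ is then large.
\end{proof}

\subsection{The counting inequality}

\begin{prop}\label{soft}
For all $\sigma,\epsilon>0$, all large $k$, and all $y\in\R^k$,
\[
\int_{\R^k}\phi(\xi)e^{-\sigma^2\|T_k\xi-y\|^2/2}\,d\xi\le(2\pi/\sigma^2)^{k/2}e^{\epsilon k}.
\]
\end{prop}

\begin{proof}
Since $\phi$ is a characteristic function, the integral is largest at $y=0$. After reversing the coordinates, it equals $(2\pi/\sigma^2)^{k/2}Z(T_kT_k^T)$ there. So it suffices to prove $P\le0$ for every $\vartheta$.

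Suppose $P>0$. Take $K$ from Lemma \ref{sep} with $\rho=P$ and $\delta=(h_2-r)/2$. Let $L=Kn$, where $n\to\infty$ along factorials, and let $N$ maximize $\Lambda$ on $\mathcal N_L(1)$. Since $Z(N)\le e^{\vol N}$, we have $\vol N\ge PL$.

Fix a window, and pass to the Schur complement of the earlier windows. Apply \eqref{split} to it, with $N'$ belonging to the window and $N''$ to the remaining $L''$ positions. By subadditivity all the inequalities involved are equalities up to $o(n)$:
\[
\Lambda(N')=Pn+o(n),\qquad\Lambda(N'')=PL''+o(n),\qquad\E Z(N'',UX)\ge e^{-o(n)}Z(N'').
\]
In particular $Z(N')\ge1$. So the atoms of $X$ are at most $e^{-(h_2-r)n}$, and $\|X\|_{N'}^2\le Cn$ outside an event of probability $e^{-n}$.

The matrix $UN'^{1/2}$ has norm at most $1$ and squared Hilbert--Schmidt norm at most $\tr(I-N'')\le C\sqrt L$. Thus at most $Cn^{3/4}$ of its singular values exceed $n^{-1/8}$. So the values of $UX$ with $\|X\|^2_{N'}\le Cn$ are covered by $e^{o(n)}$ Euclidean balls of radius $Cn^{3/8}$. Condition $X$ on a suitable one of these balls and on $\|X\|^2_{N'}\le Cn$. This event has probability $e^{-o(n)}$, and the lower bound on $\E Z(N'',UX)$ persists.

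By Lemma \ref{flat} with $c_0=(h_2-r)/3K$, some $\|\cdot\|_{N''}$-ball of radius $\sqrt L$ has conditional probability at least $e^{-(h_2-r)n/3}$. For the last window this step is not needed. We obtain at least $e^{\delta n}$ values of $X$ whose differences satisfy
\[
\|X-X'\|_N^2=\|X-X'\|_{N'}^2+\|U(X-X')\|_{N''}^2\le CL .
\]
After division by $2\pi$ these differences are patterns. This holds in every window, which contradicts Lemma \ref{sep}.
\end{proof}

\section{Frequencies that stay close to the integers}\label{s:int}

We measure the size of a sequence $\eta$ near $j$ by
\[
\mm_j(\eta)=\sum_{l\ge0}(1+l)^{-9/8}\eta_{j-l}^2 .
\]
Then $\eta_j^2\le\mm_j$ and $\sum_j\mm_j\le C\|\eta\|^2$. By Lemma \ref{basic}, $|(\Psi\eta)_j|^2\le C\mm_j$.

\subsection{A single frequency}
In the next lemma the reserved positions may be any residue class modulo $b$.

\begin{lemma}\label{theta}
Fix an integer $A\ge1$ and let $\ell$ be large. Let $\xi,\eta$ be real sequences on $(-\infty,\ell]$ with $\eta\in\ell^2$. Suppose that $\xi_j=\eta_j$ for $j<0$, that $\xi_j-\eta_j\in\Z$ at free positions, that $|\Theta\xi|\le1/\ell$ everywhere, and that $|\xi_0|\ge\frac18$. Then
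\[
\sum_{|j|\le\ell}\mm_j(\eta)\ge\log^A\ell .
\]
\end{lemma}

\begin{proof}
Suppose the sum is less than $W=\log^A\ell$. Put $m=\ell^{1/100}$, $\xi'=\xi\one_{\ge-\ell}$ and $u=\Theta\xi'$. For $|j|\le\ell/2$, the Cauchy--Schwarz inequality gives
$|u_j-u_{j-1}|\le2/\ell+C\ell^{-3/16}\sqrt W\le\ell^{-1/6}$.
Also $\|u\one_{<0}\|^2\le W$. Hence $|u_j|\le m^{-3}$ for $|j|\le m^{10}$.

At most $64W$ indices in $[-\ell,0)$ have $|\xi_j|\ge\frac18$. Moving the origin to the left by at most $m^2$, we may therefore assume in addition that $|\xi_j|<\frac18$ on $[-2m,0)$.

For free $j$ with $|j|\le m^2$, let $\varepsilon_j\in[-\frac12,\frac12)$ be $\xi_j$ reduced modulo $1$. Put $\varepsilon_j=0$ otherwise, and $\mathcal M(L)=\sum_{|j|\le L}\varepsilon_j^2$. Then $\mathcal M(L)\le W$ for all $L$.

\emph{Step 1: $\mathcal M(W^2)\ge c$.} Choose $j_0\in[-W^2,0)$ with $\mm_{j_0}\le2/W$. The indices up to $j_0$ contribute $O(W^{-1/2})$ to $(\Psi\xi)_j$ for every $j>j_0$. Put $C_1=3\|\Psi\|_1/\Psi_0$, let $\tau$ be a small constant, and suppose $|\varepsilon_j|\le\tau$ on $(j_0,0]$. We show by induction on $j$ that $|\xi_j|\le\tau$ at free and $|\xi_j|\le C_1\tau$ at reserved positions. At a reserved position this follows from $|\Psi\xi|\le2/\ell$ and \eqref{bchoice}. At a free position the same relation gives $|\xi_j|<\frac12$, so $\xi_j=\varepsilon_j$. This contradicts $|\xi_0|\ge\frac18$.

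\emph{Step 2: a sparse relation.} Let $W^2\le L\le m^{1/30}$ and $L^{10}\le n\le L^{20}$. Fix a smooth $\kappa$ on $[0,\infty)$ that equals $1$ on $[0,1]$ and vanishes beyond $2$. Multiply the $l$th coefficients of $\theta$ and $\theta\Phi$ by $\kappa(l/n)$, and call the results $\theta_n$ and $\Upsilon$. Write $\kappa(t)=\int\tilde\kappa(y)e^{-(1+iy)t}dy$ with $\tilde\kappa$ a Schwartz function. Then \eqref{cusp} gives $|\theta_n|+|\Upsilon|\le Cn^{1/4}$ on the unit circle. With $z_y=e^{-(1+iy)/n}z$,
\[
\theta_n(z)-\Theta(z)\Upsilon(z)=\int\tilde\kappa(y)(\theta\Phi)(z_y)\big(\Theta(z_y)-\Theta(z)\big)\,dy .
\]
On the circle, $|1-z||\Theta(z_y)-\Theta(z)|\le C(1+|y|)n^{-1/2}$. So $|\Delta(\theta_n-\Theta\Upsilon)|\le Cn^{-1/4}$ there.

The coefficients of $\theta_n-\Theta\Upsilon$ vanish up to index $n$. Hence, at indices $0<j\le n/2$,
\[
\theta_n\xi'=\Upsilon u+e,\qquad e=(\theta_n-\Theta\Upsilon)(\xi'\one_{<0}).
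\]
Here $|\Upsilon u|\le m^{-2}$, $\|e\|\le Cn^{1/4}\sqrt W$ and $\|\Delta e\|\le Cn^{-1/4}\sqrt W$. By the discrete Sobolev inequality, the sum of $e_j^2$ over any $c\sqrt n$-separated set is at most $CW$.

Choose a free residue class modulo $b$ that carries at least $\mathcal M(L)/b$ of the sum $\mathcal M(L)$. Below, $i$ runs over this class in $[-L,L]$. The residues of the $n_l$ form a proper nonempty subset of $\Z/b\Z$, which is invariant under no nonzero translation. So there is a residue $n_*$ in this subset such that $n_*+i-n_l$ is free for every $l$.

Fix a smooth nonzero $\kappa_1\ge0$ supported in $[\frac18,\frac14]$. Average over $k$ with weights proportional to $|\chi(k)|\kappa_1(n_k/n)\one[n_k\equiv n_*]$. Their total $N_0$ is of order $\sqrt n$. We denote the average by a bar.

For $j=n_k+i$, the sum $(\theta_n\xi')_j$ involves only free positions. Its non-integer coefficients meet only positions in $[-2m,0)$, where $\xi=\varepsilon$. Therefore
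\begin{equation}\label{rel}
\chi(k)(\theta_n\varepsilon)_{n_k+i}=\beta_{k,i}+e_{k,i},\qquad\beta_{k,i}\in\Z,\qquad\sum_i\overline{e_{k,i}^2}=o(1).
\end{equation}
Since $|\theta_n|\le Cn^{1/4}$, we also have $\sum_i\overline{|\beta_{k,i}|}\le\sum_i\overline{\beta_{k,i}^2}\le CW$.

\emph{Step 3: the mass reappears at scale $n$.} Put $\Omega=W^{20}$, and let $\mathcal M_n$ be the sum of $\varepsilon_j^2$ over $n/\Omega<|j|\le2n$. Write the left side of \eqref{rel} as $\varepsilon_i+\rho'_{k,i}+\rho''_{k,i}$. Here $\rho''$ is the contribution of that annulus. The term $\rho'$ is the contribution of $\varepsilon\one_{|j|\le n/\Omega}$ through the terms $l\ne k$ of $\theta_n$. The bound on $\theta_n$ gives $\sum_i\overline{\rho_{k,i}''^2}\le C\mathcal M_n$. We claim that
\begin{equation}\label{two}
\overline{\rho_{k,i}'^2}\le CW\Omega^{-1/2}\log^3n\quad\text{for each }i,\qquad\sum_i\big(\overline{\rho'_{k,i}}\big)^2=o(1).
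\end{equation}
Only terms with $|k-l|\le U:=C\sqrt n/\Omega$ occur in $\rho'$.

For the first bound, consider the incidence matrix between $k$ and the differences $n_k-n_l=(k-l)(k+l)/24$. The rows of its Gram matrix have sums at most $C\sum_l\mathrm d(|k-l|)\,\mathrm d(k+l)$, where $\mathrm d$ is the divisor function. By Cauchy--Schwarz this is at most $C(U\sqrt n)^{1/2}\log^3n$. Dividing by $N_0$ gives the first bound.

For the second, $\overline{\rho'_{k,i}}=\sum_sV_s(\varepsilon\one_{|j|\le n/\Omega})_{s+i}$, where
\[
V_s=\frac{\kappa(|s|\Omega/2n)}{N_0}\sum_{l\ne k,\ n_k-n_l=s}\chi(k)\chi(l)\kappa_1(n_k/n)\one[n_k\equiv n_*].
\]
Let $\hat V(\omega)=\sum V_se^{2\pi is\omega}$. Up to its diagonal term and a smooth cutoff, $\hat V$ is $N_0^{-1}$ times a product of two factors. Each is an average of rotations of a smoothly truncated $\theta$. So $|\hat V|\le C$ by \eqref{cusp}. Now put $l=k-v$ and sum by parts twice over $k$ in each class modulo $12b$. This gives
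\[
|\hat V(\omega)|\le C\sum_{0<|v|\le U}\big(1+\sqrt n\,\dist(bv\omega,\Z)\big)^{-2}.
\]
So the integral of $|\hat V|^2$ over any arc of length $1/L$ is at most $C(U/L+\log n)/\sqrt n$. Let $g$ be supported in $[-L,L]$. The suprema of $|\hat g|^2$ over $L$ such arcs covering the circle have sum at most $CL\|g\|^2$. Hence $\|Vg\|^2\le C(\Omega^{-1}+Ln^{-1/2}\log n)\|g\|^2$. The second bound in \eqref{two} follows by duality.

Let $I$ be the set of $i$ with $|\overline{\beta_{k,i}}|\ge W^{-2}$, so that $|I|\le CW^3$. For $i\in I$ we use $|\varepsilon_i|\le|\varepsilon_i-\beta_{k,i}|$ and the first bound in \eqref{two}. For $i\notin I$ we average \eqref{rel}, and use the second bound together with $\sum_{i\notin I}(\overline{\beta_{k,i}})^2\le C/W$. We obtain $\mathcal M(L)\le C\mathcal M_n+o(1)$. By Step 1, $\mathcal M(L)\le C\mathcal M_n$.

Summing over disjoint annuli gives $\mathcal M(L^{30})\ge c\,\mathcal M(L)\log L/\log\log\ell$. Start at $L=m^{30^{-A-1}}$ and apply this $A+1$ times. The result exceeds $W$, a contradiction.
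\end{proof}

\subsection{A random frequency}

\begin{lemma}\label{dilute}
Let $0<\tau<\frac1{100}$ and $t\in[0.4,0.6]$. Let $\xi=a+\eta$ be a random sequence on $(-\infty,bn)$ with $|\Theta\xi|\le n^{-5}$ and $\mathcal E:=1+\E\|\eta\|^2<\infty$. Suppose that $a$ takes finitely many values, vanishes at negative indices, is an integer at free positions, and satisfies $(\Psi a)_j=0$ at reserved positions. Suppose that $\eta_j\in[t-1-\tau,t+\tau]$ for free $j\ge0$. Let $\mathcal T$ be the expected number of such $j$ with $\eta_j\notin[t-1+9\tau,t-9\tau]$. Then
\[
H(a)\le\E w(\eta\one_{\ge0})+\tau\mathcal E+C\mathcal T+C_\tau,
\]
with $C$ independent of $\tau$.
\end{lemma}

\begin{proof}
Condition on the values of $a$ before block $k$. Let $H_k$ be the entropy of block $k$ of $a$, and $1-p_k$ the probability of its likeliest value. Let $\Omega_k$ be the conditional mean of the sum of $\mm_j$ over the block. Then $H(a)=\sum\E H_k$ and $\sum\E\Omega_k\le C\mathcal E$.

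We have $|(\Psi a)_j|\le C\mm_j^{1/2}+2n^{-5}$. So the block has second moment at most $C(1+\Omega_k)$ about a predictable point, and
\begin{equation}\label{crude}
H_k\le C\log(2+\Omega_k).
\end{equation}
This settles bounded $n$, so let $n$ be large. Two different values of the block cannot both have small $\sum\mm_j$, so $p_k\le C\Omega_k$.

Choose $M$ large and then $D$ large, depending on $\tau$. By \eqref{crude}, the blocks with $\Omega_k>M$ contribute at most $\tau\mathcal E/4$. Call the other blocks \emph{rare} if $p_k<1/D$, and \emph{active} otherwise.

\emph{Rare blocks.} These have $H_k\le Cp_k\log(M/p_k)$. Fix a small constant $c_1$. The rare blocks with $\Omega_k>c_1$ contribute at most $C\mathcal E\log(MD)/D$. Sort the others into classes $2^{-s-1}\le p_k<2^{-s}$, and put $\ell=\lceil2^{s/4}\rceil$. A \emph{deviation} occurs when a block does not take its likeliest value. Let $\nu_s$ be the expected number of deviations of class $s$.

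At such a block, draw a second copy $\xi'$, conditionally independent given the earlier values of $a$. With probability at least $\frac12$, it takes the likeliest value and has $|\eta'_j|\le2\sqrt{c_1}$ on the block. If $\xi$ deviates, then $|\xi_j-\xi'_j|\ge\frac18$ at the first $j$ with $a_j\ne a_j'$. Apply Lemma \ref{theta} to $\xi-\xi'$ with $A=3$. Unless the block is within $\ell+b$ of the end, the sum of $\mm_j(\eta)+\mm_j(\eta')$ within distance $\ell+b$ of the block is at least $cs^3$.

Keep only those deviations that are not followed by another of class $s$ within $4\ell$ blocks. The conditional probability of being so followed is at most $4\ell2^{-s}\le\frac12$. The retained deviations have disjoint neighbourhoods, so their sums for $\eta$ total at most $C\mathcal E$ in expectation. The sums for $\eta'$ total at most $C2^{-s}\ell\mathcal E$. Hence $\nu_s\le C\mathcal Es^{-3}+C2^{-s/2}$. Summing $(s+\log M)\nu_s$ shows that all rare blocks contribute at most $\tau\mathcal E/4+C_\tau$ when $D$ is large.

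\emph{Active blocks.} Their expected number is at most $CD\mathcal E$. Let $\mathsf H$ be their contribution to $H(a)$. Choose $\rho_0$ small, then $\sigma$ large, then $k_0$ large. The symbol $o(1)$ will refer to the last two choices. Put
\[
M_0=\max(1,\lfloor\rho_0n/\mathcal E\rfloor),\qquad\rho=M_0\mathcal E/n\ge\rho_0/2 .
\]
Take $M_0$ independent copies of $(a,\eta)$. Shift them to the left by independent uniform numbers of blocks in $[0,n-k_0]$, and add them. We observe the sum on the first $k_0$ blocks, that is, on $k=bk_0$ positions. Let $\mathsf a$ be the sum of the $a$'s there. Let $\mathcal F$ record the shifts and the values of all the $a$'s before this window.

Assume first that $M_0\ge2$, so that $\rho\le\rho_0$. Apply the chain rule block by block, conditioning on the past of every copy. A sum of independent variables has at least the entropy of each summand. The chance that some other copy is active in a given block is at most $CD\rho$. Therefore
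\begin{equation}\label{low}
H(\mathsf a\mid\mathcal F)\ge(1-CD\rho)\frac{M_0k_0}n\big(\mathsf H-Ck_0\log M\big).
\end{equation}

For an upper bound, let $\mathsf e$ be the sum of the $\eta$'s with its mean subtracted. Put $\Xi=\mathsf a+\mathsf e$ on the window, and $\Xi'=\Xi+W/\sigma$ with $W$ standard Gaussian.

Up to a negligible error, $\Delta T_k\Xi$ is an $\mathcal F$-measurable sequence minus $\Psi(\mathsf e\one_{<0})$. The $j$th entry of the latter has mean square at most $C\rho(1+j)^{-1/2}$. Reveal its partial sums at spacing $k^{1/8}$, to accuracy $1/k$. This costs entropy $O(k^{7/8}\log(k(2+\rho)))$. It yields a known vector $y$ with $\E\|T_k\Xi-y\|^2\le C(1+\rho)k^{3/4}$. Proposition \ref{soft} and the Gibbs variational inequality bound the conditional differential entropy of $\Xi'$. Subtracting $\mathcal H(W/\sigma)$ gives
\begin{equation}\label{up}
H(\mathsf a\mid\mathcal F)\le\E w(\mathsf e)+\sum_{j\text{ free}}H(\mathsf a_j\mid\Xi'_j)+o(1)(1+\rho)k .
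\end{equation}

Suppose $g(0)=0$ and $g$ has bounded fourth derivatives. For independent centred vectors $X_i$,
\begin{equation}\label{sum}
\E g\Big(\sum X_i\Big)\le\sum\E g(X_i)+C_g\Big(\sum\E\|X_i\|^2\Big)^2 .
\end{equation}
Indeed, $g(x+y)-g(x)-g(y)$ differs by $O(\|x\|^2\|y\|^2)$ from a sum of terms that are linear in $x$ or in $y$.

Let $\eta$ now denote a block of one shifted copy, and $\bar\eta$ its mean. Then $\|\bar\eta\|\le C\sqrt{\rho_0}\le\tau$. Since the Hessian of $w$ at $0$ is nonnegative, Taylor expansion gives $\E w(\eta-\bar\eta)\le\E w(\eta)+C\|\bar\eta\|\,\E\|\eta\|^2$. So \eqref{sum} yields
\[
\E w(\mathsf e)\le\frac{M_0k_0}{n-k_0+1}\E w(\eta\one_{\ge0})+C\rho^{3/2}k,
\]
where on the right $\eta$ is again the original sequence.

Next put $\mathsf e'_j=\Xi_j'-\mathsf a_j$. If $\mathsf e'_j\in[t-1-4\tau,t+4\tau]$, then $\Xi_j'$ determines $\mathsf a_j$, except when $\Xi'_j$ is within $4\tau$ of $t+\Z$. In that case there are two candidates. Apply \eqref{sum} to a smooth function that equals $1$ off $[t-1+4\tau,t-4\tau]$ and vanishes on $[t-1+8\tau,t-8\tau]$. Apply it also to one that equals $1+x^2$ off $[t-1-4\tau,t+4\tau]$ and vanishes on $[t-1-2\tau,t+2\tau]$. The first application bounds the probability of having two candidates. The second bounds the exceptional event, and the second moment on it, by $C_\tau\rho^2+o(1)$. Hence the sum in \eqref{up} is at most
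\[
CM_0k_0\mathcal T/n+\big(C_\tau\rho^{3/2}+o(1)\big)k .
\]
Comparing \eqref{low} with \eqref{up} gives $\mathsf H\le\E w(\eta\one_{\ge0})+C\mathcal T+\tau\mathcal E/2+C_\tau$.

If $M_0=1$, use the same argument without centring. The term $CD\rho$ and the terms in $\rho^{3/2}$ are then absent, and the conclusion is the same.
\end{proof}

\section{Smoothness of the filtered signs}\label{s:smooth}

Let $m$ be a multiple of $b$. In this section $\Theta$ acts on $\ell^2[0,\infty)$. Define a positive definite matrix $N$ on $\R^{[0,m)}$ by
\begin{equation}\label{N}
\xi^TN\xi=\min\big\{\|\tilde\xi\one_{\ge m}\|^2+m^{20}\|(\Theta^T\tilde\xi)\one_{[0,m)}\|^2\big\},
\end{equation}
where the minimum is over extensions $\tilde\xi\in\ell^2$ of $\xi$. By duality, for $v$ supported on $[0,m)$,
\begin{equation}\label{Ndual}
\|(\Theta v)\one_{<m}\|_N^2=m^{-20}\|v\|^2+\|(\Theta v)\one_{\ge m}\|^2 .
\end{equation}
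The minimizing tail has the form $(\Theta v)\one_{\ge m}$ for such a $v$, so $\Theta^T\tilde\xi$ vanishes on $[m,\infty)$. Reverse time by $j\mapsto m-1-j$. The minimizing extension becomes a sequence on $(-\infty,m)$ with
\begin{equation}\label{rev}
|\Theta\tilde\xi|\le m^{-10}(\xi^TN\xi)^{1/2}\quad\text{everywhere.}
\end{equation}

Let $g$ have independent blocks $\pm(B-\E B)$, with arbitrary deterministic signs. Let $\mathsf N$ be an independent centred Gaussian vector with covariance $N$, and put $Y=\pi g+\mathsf N$.

\begin{prop}\label{smooth}
For every $A$ there is $A'\ge A$ such that the following holds for large $m$. If $\delta$ is supported in $[m/8,m)$ and $\|\delta\|\le\exp(-\log^{A'}m)$, then $Y$ and $Y+\delta$ are within $\exp(-\log^Am)$ in total variation.
\end{prop}

\begin{proof}
\emph{Step 1: reduction to an integral.} Let $C_*$ be block diagonal with blocks $C_0$. Put $Q=C_*+N$ and $\Pi=Q^{-1}$. If $\xi^TQ\xi\le1$, then $\|\tilde\xi\|\le C$ by \eqref{young} and \eqref{rev}. On $[0,m)$, $\xi$ differs from $(I-\Theta\Theta^T)\tilde\xi$ by $O(m^{-9})$. So Lemma \ref{basic} gives
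\[
\Pi_{jj}\le C(1+j)^{-1/2},\qquad(e_j-e_{j+1})^T\Pi(e_j-e_{j+1})\le C(1+j)^{-3/2}.
\]
With $\mathcal L=\log^{A+1}m$, define the convex set
\[
\mathcal B=\{s:\ |s_j|\le\mathcal L(1+j)^{-1/4},\ |s_j-s_{j+1}|\le\mathcal L(1+j)^{-3/4}\text{ for all }j\}.
\]
A centred Gaussian vector with covariance at most $\Pi$ lies in $\mathcal B/2$ with probability $1-Cme^{-c\mathcal L^2}$. By Hoeffding's inequality so does $\Pi Y$. It therefore suffices to bound the integral of $|p_\delta|$ over $\mathcal X=\{x:\Pi x\in\mathcal B\}$, where $p_\delta$ is the difference of the two densities.

Let $\zeta$ be centred Gaussian with covariance $\Pi/4$. For $x\in\mathcal X$, completing the square gives $\E\one_{\mathcal B}(\zeta)e^{2\zeta\cdot x}\ge\frac12e^{x^T\Pi x/2}$. Apply Cauchy--Schwarz, then Plancherel's theorem to $p_\delta(x)e^{\zeta\cdot x}$, and use $\E e^{\zeta^TQ\zeta}=2^{m/2}$. With $Z_0=\int e^{-\xi^TQ\xi}d\xi$ we obtain
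\begin{equation}\label{chi}
\Big(\int_{\mathcal X}|p_\delta|\Big)^2\le2\sup_{\zeta\in\mathcal B}\int\big|1-e^{i(\xi-i\zeta)\cdot\delta}\big|^2I(\xi)\,d\xi,
\end{equation}
where
\[
I(\xi)=Z_0^{-1}e^{-\xi^TN\xi-\zeta^TC_*\zeta}\prod_k\big|\hat\nu(\xi^{(k)}\mp i\zeta^{(k)})\big|^2
\]
and the superscripts denote blocks. Since $\|N^{-1}\|\le e^{C\sqrt m}$, the region $\xi^TN\xi>m^2$ contributes at most $e^{-m^2/4}$. We discard it.

\emph{Step 2: a pointwise bound.} Fix $t\in[0.4,0.6]$. At free positions write $\xi_j=a_j+\eta_j$ with $a_j\in\Z$ and $\eta_j\in(t-1,t]$. Put
\[
Q_a(\xi)=(\xi-a)^TC_*(\xi-a)+\xi^TN\xi,\qquad\mathcal R=\min_{s\in\mathcal B}Q_a(\xi-s).
\]
Let $s$ be the minimizer, $\xi^*=\xi-s$ and $\eta^*=\eta-s$. We claim that, for a constant $c_1>0$,
\begin{equation}\label{point}
\log(Z_0I(\xi))\le\pl-Q_a(\xi)+(1-c_1)\mathcal R-w(\eta^*)-2c_1\mathcal R .
\end{equation}
In all but $\pl$ blocks, $z_0=s\mp i\zeta$ is as small as we wish. The exceptional blocks contribute $\pl$. In the other blocks consider $K(z)=\log\hat\nu(z)+\frac12z^TC_0z$, which vanishes to third order at $0$. For small $\eta^*$,
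\[
K(\eta^*+z_0)=K(\eta^*)+K(z_0)+O\big(\|\eta^*\|^2\|z_0\|+\|\eta^*\|\|z_0\|^2\big).
\]
The sum of the entries of $B$ is symmetric about its mean, so the cubic part of $K$ vanishes on constant vectors. By the definition of $\mathcal B$, the sum over the blocks of $|K(z_0)|+\|z_0\|^4$ is thus $\pl$. By \eqref{slack}, for a small constant $\epsilon_1>0$,
\[
\log|\hat\nu(\eta\mp i\zeta)|^2+\eta^TC_0\eta-\zeta^TC_0\zeta\le\eta^{*T}C_0\eta^*-(1+\epsilon_1)w(\eta^*)+C(|K(z_0)|+\|z_0\|^4).
\]
When $\eta^*$ is bounded away from $0$, the same inequality follows from \eqref{slack} by continuity. Sum over the blocks and use $\epsilon_1w(\eta^*)+\xi^{*T}N\xi^*\ge3c_1\mathcal R-\pl$. This gives \eqref{point}.

For fixed $a$, the form $Q_a$ is a nonnegative constant plus a translate of $\xi^TQ\xi$. The function $\mathcal R$ is the same constant plus the squared $Q$-distance to a translate of $\mathcal B$. For the Gaussian density $e^{-\xi^TQ\xi}/Z_0$, the set $\mathcal B$ has probability at least $\frac12$. By Gaussian isoperimetry, the distance to $\mathcal B$ exceeds $y$ with probability at most $e^{-y^2}$. Hence
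\begin{equation}\label{iso}
\int e^{-Q_a(\xi)+(1-c_1)\mathcal R}\,d\xi\le CZ_0\quad\text{for each }a .
\end{equation}

\emph{Step 3: summation over $a$.} Let $\mathcal S$ be a measurable set, and let $\xi$ have density proportional to $I\one_{\mathcal S}$. Fix a small constant $\tau$. By averaging, we can choose $t$ so that the expected number of free $j$ with $\dist(\xi_j-t,\Z)\le10\tau$ is at most $100\tau$ times the expected number with $\dist(\xi_j,\Z)\ge0.3$. The latter is at most $C\E\mathcal R+\pl$.

Extend $\xi^*$ as in \eqref{N} and reverse time. Define $a$ to be zero at negative indices, and define it at reserved positions by $(\Psi a)_j=0$. Put $\eta^*=\xi^*-a$ everywhere. Since $\mathcal R\le2m^2$, \eqref{rev} gives $|\Theta\xi^*|\le2m^{-9}$. By \eqref{young}, $\|\eta^*\|^2\le C\mathcal R+1$.

Apply Lemma \ref{dilute} to all but the last $\pl$ blocks, so that $|s_j|\le\tau$. The bound \eqref{crude} applies to the last blocks. For small $\tau$ we obtain $H(a)\le\E w(\eta^*)+c_1\E\mathcal R+\pl$, where $w$ is evaluated on $[0,m)$. Now
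\[
\log\int_{\mathcal S}I=H(a)+\mathcal H(\xi\mid a)+\E\log I(\xi).
\]
By \eqref{point}, \eqref{iso} and the Gibbs inequality,
\begin{equation}\label{final}
\log\int_{\mathcal S}I\le\pl-c_1\E\mathcal R .
\end{equation}

\emph{Step 4: conclusion.} Return to the original time direction. Let $\mathcal S_1$ be the set where $|\xi_j|\le\frac14$ for all $j\ge m/8$. There the first factor in \eqref{chi} is at most $m^2\|\delta\|^2$. So $\mathcal S_1$ contributes at most $e^{\pl}\|\delta\|^2$, which is small enough for large $A'$.

Off $\mathcal S_1$, some $j\ge m/8$ has $|\xi^*_j|\ge\frac18$. In reversed time, take the first index where $|\xi^*|\ge\frac18$ as the origin. Before it we have $a=0$, so Lemma \ref{theta} applies with $\ell=m/10$. It shows that $\mathcal R$ exceeds any fixed power of $\log m$ for large $m$, whatever $t$ is. The first factor in \eqref{chi} is at most $9$, so by \eqref{final} this region is negligible too.
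\end{proof}

\section{Bounding the reconstruction error}\label{s:err}

Fix $A$. Put $\lambda_1=\lambda/\lambda_0$, and call $\{|\omega|\le\pi/\lambda_1\}$ the \emph{band}. Let $m$ be the multiple of $2b$ nearest to $\lambda^{1/50}$. Take $A'$ from Proposition \ref{smooth} for the exponent $A+3$, and put
\[
k=\lceil\log^{A'}\lambda\rceil,\qquad p=\exp(-\log^{A+2}\lambda).
\]
Let $n\le\exp(\log^{A+1}\lambda)$ be a multiple of $b$, and let $y$ be any sequence with $|y_j|\le\mu$. Let $F$ be the outer function with $|F|=e^{-r\lambda_1}$ on the band, $|F|=1$ off it, and $F(0)>0$. Write $\bar F(z)=F(1/z)$.

\begin{lemma}\label{filters}
For large $\lambda$ the following hold.
\begin{enumerate}
\item $\|(\Delta^kF)\one_{\ge m/4}\|\le m^{-k/4}$.
\item If $v$ is supported on $[0,m)$, then $v'=(F^{-1}\Theta v)\one_{<m}$ satisfies $\|v'\|\le2\|v\|$ and $\|Fv'-\Theta v\|\le m^{-10}\|v\|$.
\item There is a real even sequence $\psi$ that vanishes on $[-\sqrt\lambda,\sqrt\lambda]$, has $\hat\psi=1$ on the band, and satisfies $\|\psi\|_1\le C$, $\|\psi\|\le C\lambda^{-1/2}$ and $\|\Delta^k\psi\|\le\lambda^{-k/3}$.
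\end{enumerate}
\end{lemma}
The proof is in the appendix.

\subsection{A random solution}
Fill the free positions with independent words $\pm B$, and write the result as its mean plus a centred sequence $g$. Since $\E\sum B_j\ge\mu b$, the signs of the blocks can be chosen greedily so that $e:=y-(\text{mean})$ has bounded partial sums.

Let $W_0,W_1,W_2$ be independent standard Gaussian white noises on $\Z$, and let $C_1$ be a large constant. Let $\psi^+$ and $\psi^-$ be the parts of $\psi$ on positive and negative indices. Put
\[
G^-=C_1W_0,\qquad G^+=C_1(FW_1-W_0),\qquad T=e^{\sqrt\lambda}FW_2,
\]
\[
\mathcal R^+=e+G^+-\psi^+g,\qquad\mathcal R^-=G^--\psi^-g .
\]
Then
\begin{equation}\label{x}
x:=g-e+\mathcal R^++\mathcal R^-=(1-\psi)g+C_1FW_1
\end{equation}
is exponentially small on the band. Split the reserved positions into two classes $\mathcal U^\pm$ modulo $2b$.

\begin{lemma}\label{convert}
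There are sequences $\beta^\pm$ of signs on $\mathcal U^\pm$, zero elsewhere, and sequences $u^\pm$ with $|u^\pm_j|\le(\log\lambda)^{Ck}$, with the following properties. Outside an event of probability $p$, we have $\beta^\pm-\mathcal R^\pm=\Delta^ku^\pm$ on $[-m,n+m]$. The entry $u_j^+$ depends only on $\mathcal R^+$ up to time $j+\pl$, and $u_j^-$ depends only on $\mathcal R^-$ from time $j-\pl$ on.
\end{lemma}

\begin{proof}
Let $\ell$ be a multiple of $2b$ of the order of a large power of $\log\lambda$. Let $\hat\gamma(\omega)$ be the probability of at least $k$ successes in $2k-1$ independent trials with success probability $(\sin(\ell\omega/2)/(\ell\sin(\omega/2)))^2$. This defines a filter $\gamma$ supported in $[-2k\ell,2k\ell]$. By Markov's inequality, $\hat\gamma$ is at most twice the success probability. Hence $\|\gamma\|\le C\ell^{-1/2}$, $\|\gamma\|_1\le C\sqrt k$ and $\|\Delta\gamma\|_1\le C\sqrt k/\ell$.

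Put $\tilde y=2b(\gamma\mathcal R^+)\one_{\mathcal U^+}$. Outside an event of probability $p/2$, we have $|\mathcal R^+|\le\pl$ and $|\tilde y|\le\frac12$ on $[-3m,n+3m]$. This follows from summation by parts for $e$, and from subgaussian tail bounds for the other two terms.

The function $1-\hat\gamma$ vanishes to order $k$ at $0$, and $\hat\gamma$ vanishes to order $k$ at the nonzero multiples of $\pi/b$. So $\tilde y-\mathcal R^+=\sum_j\mathcal R^+_j\gamma_j$, where $\gamma_j$ is supported within $2k\ell$ of $j$ and has $k$ vanishing moments. Each $\gamma_j$ equals $\Delta^k$ applied to a sequence with the same support bound and of size at most $(\log\lambda)^{Ck}$.

Now run the scheme of Proposition \ref{sd} on $\tilde y$ along $\mathcal U^+$, starting at time $-2m$. This gives $\beta^+$. Since $1-z^{2b}$ is divisible by $\Delta$, we also obtain $u^+$. Clipping $\tilde y$ and $\mathcal R^+$ at the above bounds in these formulas makes $u^+$ bounded on every outcome. For $\mathcal R^-$, run time backwards.
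\end{proof}

Let $q$ consist of the random words on the free positions and of $\beta^\pm$ on the reserved ones. Put $u=u^++u^-$. Outside the exceptional event, $q-y=x+\Delta^ku$ on $[-m,n+m]$.

For $c\in b\Z\cap[0,n]$, define
\[
x^{(c)}=x+(1-\psi)\Delta^k\big(u\one_{[c-m/2,\,c+m/2)}\big),\qquad X_c=x^{(c)}\one_{<c}+T .
\]
Since $\psi$ vanishes near the origin, $x^{(c)}=q-y$ on $[c,c+b)$ outside the exceptional event.

\subsection{Moving the window}

\begin{lemma}\label{move}
The laws of $X_c$ and $x^{(c-b)}\one_{<c}+T$ are within $p$ in total variation.
\end{lemma}

\begin{proof}
Translate so that $c=0$, and write $Sh=((1-\psi)h)\one_{<0}$. Condition on $g$ outside $[-m,m)$, on $G^+$ before time $m$, and on $G^-$ from time $-m$ on. By Lemmas \ref{filters}(3) and \ref{convert}, this fixes all the entries of $u$ that occur. Conditionally,
\[
X_0=Sg^++Sg^-+\mathsf G+\text{constant}.
\]
Here $g^+$ and $g^-$ are the restrictions of $g$ to $[0,m)$ and $[-m,0)$, and $\mathsf G$ is an independent centred Gaussian sequence. The two sequences in the statement differ by $S\delta^++S\delta^-$. Each $\delta^\pm$ has the form $\Delta^ku'$, with $u'$ supported within $b$ of $\pm m/2$ and bounded by $(\log\lambda)^{Ck}$.

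Let $|\cdot|_{\mathsf G}$ be the Cameron--Martin norm of $\mathsf G$. Suppose $\mathsf z\in\ell^2$ vanishes on $[-m,m)$. Shifting $G^+$ by $\mathsf z\one_{\ge m}$ and $G^-$ by $\mathsf z\one_{<-m}$ respects the conditioning. So $|\mathsf z\one_{<0}|_{\mathsf G}\le2\|F^{-1}\mathsf z\|/C_1$.

Let $v$ be supported on $[0,m)$, and put $h=(Fv)\one_{<m}$ and $\mathsf z=(Fv)\one_{\ge m}+\psi h$. Then $\mathsf z$ vanishes on $[-m,m)$, we have $\hat{\mathsf z}=F\hat v$ on the band, and $Sh=-\mathsf z\one_{<0}$. For the mirror images of $v$, $h$ and $\mathsf z$, we have instead $Sh=\bar Fv-\mathsf z\one_{<0}$. The term $\bar Fv$ is a shift of $T$. Thus for $h$ and for its mirror image,
\begin{equation}\label{cm}
|Sh|_{\mathsf G}\le\frac2{C_1}\Big(\|(Fv)\one_{\ge m}\|+\|\psi h\|+\|\hat v\|_{L^2(\mathrm{band})}\Big)+e^{-\sqrt\lambda}\|v\| .
\end{equation}
The two middle terms are at most $C\sqrt{m/\lambda}\,\|v\|$. By \eqref{Ndual} and Lemma \ref{filters}(2), if $C_1$ is large, then $|Sh|_{\mathsf G}\le\frac12\|h\|_N$ for every $h$ supported on $[0,m)$, and likewise for mirror images.

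It follows that $\mathsf G$ can be written as $S\mathsf N^+/\pi+S\mathsf N^-/\pi$ plus an independent Gaussian sequence. Here $\mathsf N^+$ and the mirror image of $\mathsf N^-$ are independent copies of $\mathsf N$. Proposition \ref{smooth} now applies. Translating $X_0$ by $S\rho$ changes its law by at most $p/4$, whenever $\rho$ or its mirror image is supported in $[m/8,m)$ and $\|\rho\|\le m^{-k/5}$.

Take $v=(\bar F\delta^+)\one_{\ge m/8}$, which is supported in $[m/8,m)$. Put
\[
\rho=\delta^+-Fv=(1-F\bar F)\delta^++F\big((\bar F\delta^+)\one_{<m/8}\big).
\]
The first term has its spectrum in the band, where $|\Delta^k|\le(\pi/\lambda_1)^k$. The second is bounded by Lemma \ref{filters}(1). So $\|\rho\|\le m^{-k/5}$, and $\rho$ is supported in $[m/8,\infty)$.

Now $\delta^+=\rho\one_{<m}+h$ with $h=(Fv)\one_{<m}$. For this $h$, every term in \eqref{cm} is $O(m^{-k/5})$; for $\psi h$ we use the bound on $\Delta^k\psi$. So translation by $S\delta^+$ changes the law by at most $p/2$. The case of $\delta^-$ is symmetric.
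\end{proof}

\subsection{The optimal exponent}

\begin{theorem}\label{upper}
Let $0<\mu<1$, $r<h(\mu)$ and $A>0$. For all sufficiently large $\lambda$, every $f\in\mathcal C_\mu$ and every interval $J$ of length at most $2\exp(\log^A\lambda)$, there is $q\in\{\pm1\}^\Z$ with
\[
\|f-f_q\|_{L^\infty(J)}\le e^{-r\lambda/\lambda_0}.
\]
The signs at distance more than $\lambda^{2/\alpha}+1$ from $J$ may be chosen arbitrarily.
\end{theorem}

\begin{proof}
Since $r<h(\mu)$ is arbitrary, a bound $e^{-r\lambda_1+o(\lambda)}$ suffices. Put $y_j=f(j/\lambda)$ and $\varphi^t_j=\varphi(t-j/\lambda)/\lambda$. Then $f(t)=\langle y,\varphi^t\rangle$, and $\varphi^t$ has its spectrum in the band. Translate so that $[0,n/\lambda)$ contains $J$ with margins between $\lambda^{2/\alpha}$ and $\lambda^{2/\alpha}+1$. For sequences of polynomial growth put
\[
\|X\|_J=\sup_{t\in J}|\langle X,\varphi^t\rangle| .
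\]
Such a supremum is bounded by the integral of the function and its derivative over a unit neighbourhood of $J$.

By \eqref{x} and the decay of $\varphi$, the expected seminorms of $T$, $x^{(n)}$, $x^{(0)}\one_{<0}$ and $x^{(n)}\one_{\ge n}$ are all at most $e^{-r\lambda_1+o(\lambda)}$. So there is $\epsilon=e^{-r\lambda_1+o(\lambda)}$ such that each of $\|X_0\|_J\le\epsilon$ and $\|X_n\|_J\le\epsilon$ has probability at least $0.9$.

Let $\mathcal V_c$ be the set of sequences $X+(q'-y)\one_{[0,c)}$, where $\|X\|_J\le\epsilon$ and $q'$ is any sequence of signs. Suppose $X_{c-b}\in\mathcal V_{c-b}$ and the exceptional event does not occur. Then
\[
x^{(c-b)}\one_{<c}+T=X_{c-b}+(q-y)\one_{[c-b,c)}\in\mathcal V_c .
\]
By Lemma \ref{move}, $\P(X_c\in\mathcal V_c)\ge\P(X_{c-b}\in\mathcal V_{c-b})-2p$. Since $np\to0$, we get $\P(X_n\in\mathcal V_n)\ge0.8$.

So some element of $\mathcal V_n$ has seminorm at most $\epsilon$. The corresponding signs satisfy $\|(q'-y)\one_{[0,n)}\|_J\le2\epsilon$. Any signs outside $[0,n)$ add at most $e^{-\lambda^2/2}$.
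\end{proof}

\begin{cor}\label{line}
Let $r<h(\mu)$ and $A>0$, and let $\lambda$ be large. For every $f\in\mathcal C_\mu$ there is $q\in\{\pm1\}^\Z$ with $|f-f_q|\le e^{-r\lambda/\lambda_0}$ on the whole line, outside a periodic set of density at most $\exp(-\log^A\lambda)$.
\end{cor}
\begin{proof}
Apply Theorem \ref{upper}, with $A+1$ in place of $A$, to intervals separated by gaps of length $3\lambda^{2/\alpha}$.
\end{proof}

The converse is the argument of Krahmer and Ward \cite{KW}, carried out on a finite interval.

\begin{theorem}\label{lower}
If $R\ge\lambda^{3/\alpha}$, then $\limsup_{\lambda\to\infty}-\lambda^{-1}\log E(\lambda,\mu,R)\le h(\mu)$.
\end{theorem}

\begin{proof}
Suppose $E(\lambda,\mu,R)<\epsilon=e^{-r'\lambda}$ for arbitrarily large $\lambda$, and let $0<\delta<\mu/4$. Choose a real Schwartz function $\varphi_1$ with spectrum in $[-\pi,\pi]$ that equals $1$ at $0$ and vanishes at the other points of $\Z/(1-\delta)$. Consider the functions
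\[
\mu-\delta+\sum_{|l|\le(1-\delta)R}c_l\,\varphi_1\Big(t-\frac l{1-\delta}\Big),\qquad c_l\in4\epsilon\Z,\quad|c_l|\le c_\delta .
\]
For small $c_\delta$ they take values in $[\mu-2\delta,\mu]$. They are $4\epsilon$-separated on $[-R,R]$, and their number is $\exp(2R\lambda((1-\delta)r'-o(1)))$.

Their sign sequences must differ somewhere in $|j|\le\lambda(R+\lambda^{2/\alpha})$. Integrating $f_q$ over $[-R,R]$ shows that these signs have average at least $\mu-3\delta$. There are at most $\exp(2R\lambda(h(\mu-3\delta)+o(1)))$ such sequences. So $(1-\delta)r'\le h(\mu-3\delta)$. Let $\delta\to0$.
\end{proof}

Together the two theorems give \eqref{main}.

\section{Concluding remarks}\label{s:end}

The entropy bound of Krahmer and Ward is attained on intervals of quasi-polynomial length, for every amplitude and every signal. We close with some comments on the scope of the proof.

\begin{itemize}
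\item The restriction on $R$ comes only from adding up the errors in Lemma \ref{move}. To reach $R=\infty$ one would have to show that the lost probability is regained. This is a mixing statement, and it is complicated by quantities such as $\sum_j(q_j-y_j)$ modulo $2$, which no choice of signs can change. We have not proved it.
\item The inequality $\log2<\pi^2/12$ is used in \eqref{cusp}. It is what makes Euler's series available at every one-bit rate. Larger alphabets would need a substitute.
\item Apart from the identity $f(t)=\langle y,\varphi^t\rangle$, the proof uses only $|y_j|\le\mu$. So it approximates the low-pass part of every bounded sequence.
\item The proof finds the signs by a global existence argument. It leaves open how close a causal scheme of low complexity can come to $h(\mu)$.
\end{itemize}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{basic}]
On $|z|=e^{-1/n}$ we have
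\[
|\Theta|\le e^{-c/(n|1-z|^2)},\qquad|\Theta'|\le C|\Theta||1-z|^{-2},\qquad|\Psi'|\le C|\Theta||1-z|^{-1}.
\]
So the mean squares of $\Theta'$ and $\Psi'$ on this circle are $O(n^{3/2})$ and $O(n^{1/2})$. Parseval's identity, summed over dyadic ranges, gives the three tail bounds. The trace equals $\sum_{j<k}\sum_{l>j}\Theta_l^2$. Cauchy's estimate on $|z|=e^{-1/\sqrt k}$ bounds the first $k$ coefficients of $\Phi$, and hence $\|T_k^{-1}\|$.

For the last claim, push the contour in $\Phi_s=\frac1{2\pi i}\oint\Phi(z)z^{-s-1}dz$ out past the unit circle. Since $\Phi(z)=\Theta(1/z)$, the outer contour gives $\Theta_{-s}$. What remains is an integral around $z=1$, which is an entire function $G$ of $s$. Estimate it on the circle $|z-1|=\frac12(1+|s|)^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{filters}]
We have
\[
\log F(z)=-r\lambda_1\int_{|\omega|\le\pi/\lambda_1}\frac{e^{i\omega}+z}{e^{i\omega}-z}\,\frac{d\omega}{2\pi}.
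\]

(1) This formula continues $F$ across the circle off the band. It shows that $|F|\le C$ when $|\arg z|\ge m^{-1/3}$ and $1\le|z|\le e^{m^{-2/3}}$. In the integral for the $l$th coefficient of $\Delta^kF$, push that part of the circle outward. The remaining arc gives a sequence of norm at most $m^{-k/3}$. The two radial segments give $C(2m^{-1/3})^k/l$. The outer arc gives $C3^ke^{-lm^{-2/3}}$. Now sum the squares over $l\ge m/4$.

(2) For $|z|\le1$ and $|1-z|\ge4\pi/\lambda_1$ we have $\log(F/\Theta)=O(\lambda^{-1}|1-z|^{-2})$. So $\|F-\Theta\|\le C\lambda^{-1/4}$. By Cauchy's estimate, the first $m$ coefficients of $\Theta/F-1$ are $O(m^2/\lambda)$. Hence $\|v'-v\|\le Cm^3\lambda^{-1}\|v\|$ and
\[
\|Fv'-\Theta v\|\le C\big(m^3\lambda^{-1}+m^{1/2}\lambda^{-1/4}\big)\|v\|\le m^{-10}\|v\| .
\]

(3) Let $\hat\psi_0$ be the trapezoid that equals $1$ on the band and $0$ off twice the band. Then $\|\psi_0\|_\infty\le C/\lambda$ and $\|\psi_0\|_1\le C$. Let $\kappa$ be an even cutoff with values in $[0,1]$, equal to $1$ on $[-\sqrt\lambda,\sqrt\lambda]$ and supported in three times this interval. By convolving an indicator with $k$ short averaging kernels, we can arrange $\|\Delta^j\kappa\|_\infty\le(Ck/\sqrt\lambda)^j$ for $j\le k$.

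The equations $v_j=\kappa_j(\psi_0(1+v))_j$ define a contraction on $\ell^1$, so they have a solution $v$ with $\|v\|_1\le1$. Put $\psi=\psi_0(1+v)-v$. Then $\hat\psi=1$ on the band, and $\psi_j=(1-\kappa_j)(\psi_0(1+v))_j$. The stated bounds follow from this formula, Bernstein's inequality and the Leibniz rule.
\end{proof}

\end{document}
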